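\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title[Exact equidistribution for random waves]{The scale of exact equidistribution for random waves on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, how far the mass of a random wave on a compact manifold must be moved to make it coincide with its expectation. This gives equidistribution on all Borel sets at once, with an error that comes only from the boundary. For monochromatic waves of frequency $T$ and window $\eta$, the distance is $(\log\eta)^{3/4}/\sqrt{T\eta}$ in dimension 2, $\sqrt{\log T\log\log T}/T$ in dimension 3, and $(\log T)^{1/(n-1)}/T$ in dimension $n\geq4$. We find the order for every window from a large constant up to $T$.
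\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\geq2$ and scaled to have volume 1. Take a real orthonormal basis of $L^2(M)$ with $\Delta\phi_j+t_j^2\phi_j=0$ and $t_j\geq0$. The random wave with frequency $T$ and window $\eta=\eta(T)$ is
\begin{equation}\label{eq:wave}
\phi(x)=N^{-1/2}\sum_{T-\eta\leq t_j<T}c_j\phi_j(x),
\end{equation}
where $N$ is the number of terms and the $c_j$ are independent standard Gaussians. We allow any window $\eta_0\leq\eta\leq T$, where $\eta_0$ is a large constant depending on $M$. There are two probability measures to compare:
\[
\mu=\frac{\phi^2\,d\vol}{\int_M\phi^2},\qquad \nu=\E[\phi^2]\,d\vol=\big(1+O(\eta^{-1})\big)\,d\vol .
\]

De Courcy-Ireland \cite{dCI2} proved that, with probability tending to 1, the average of $\phi^2$ over every ball of radius $r$ is within $\varepsilon$ of its expectation. His hypotheses are $\eta/\log T\to\infty$, $\eta\lesssim T^{1/2}$, and $rT/\log T\to\infty$, with $(\log T)^2$ in the last condition if $n=2$. Write $U^s$ for the open $s$-neighbourhood of $U\subset M$. Averaging over the centres turns his theorem into the inequality $\mu(U)\leq(1+o(1))\nu(U^{2r})$ for all $U$. We ask at what scale the factor $1+o(1)$ can be removed altogether. That scale is
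\[
W_\infty(\mu,\nu)=\inf\{s>0:\ \mu(U)\leq\nu(U^s)\text{ for all Borel }U\subset M\}.
\]
By Strassen's theorem, it is the least $s$ for which $\mu$ can be transported onto $\nu$ with no mass travelling farther than $s$. Applying the definition to $U$ and its complement gives
\begin{equation}\label{eq:boundary}
|\mu(U)-\nu(U)|\leq\nu\big((\partial U)^s\big)\qquad\text{whenever } s>W_\infty(\mu,\nu).
\end{equation}

To state the answer, let
\[
D(r)=(rT)^{n-1}\max(1,r\eta),
\]
which counts the degrees of freedom of $\phi$ in a ball of radius $r$. Define $r_*$ by $D(r_*)=\log T$, so that
\[
r_*=\min\left\{\frac{(\log T)^{1/(n-1)}}{T},\ \Big(\frac{\log T}{T^{n-1}\eta}\Big)^{1/n}\right\}.
\]
Finally, put
\begin{equation}\label{eq:rho}
\rho=\begin{cases}
\Lambda^{3/4}(T\eta)^{-1/2}&\text{if }n=2,\text{ where }\Lambda=\log\eta,\\
r_*+T^{-1}\sqrt{\Lambda\log\Lambda}&\text{if }n=3,\text{ where }\Lambda=2+\log(T/\eta),\\
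r_*&\text{if }n\geq4.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Suppose $\eta_0\leq\eta\leq T$, and if $n=2$ suppose also that $\eta\to\infty$. There are $c,C>0$, depending only on $M$, such that as $T\to\infty$
\[
\prob\{c\rho\leq W_\infty(\mu,\nu)\leq C\rho\}\to1 .
\]
\end{theorem}

For the monochromatic windows $\eta\leq T^{1-a}$, with $a>0$ fixed, this reads
\[
W_\infty\asymp\frac{(\log\eta)^{3/4}}{\sqrt{T\eta}},\qquad
\frac{\sqrt{\log T\log\log T}}{T},\qquad
\frac{(\log T)^{1/(n-1)}}{T}
\]
for $n=2$, $n=3$ and $n\geq4$ respectively. Bounded windows on surfaces are treated in Section~\ref{sec:conc}. For $n\geq3$ we have $\rho=o(T^{-1}\log T)$. Thus, by \eqref{eq:boundary}, Theorem~\ref{thm:main} extends the result of \cite{dCI2} from balls to all sets, at a smaller scale and with no error proportional to the volume. On a surface, the theorem shows that large sets can force a much larger scale. For small sets we can do better.

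\begin{theorem}\label{thm:local}
Suppose $n\geq2$ and $\eta_0\leq\eta\leq T$. With probability $1-O(1/T)$, for all $r_*\leq\ell\leq c$ and all Borel sets $U$ of diameter at most $\ell$,
\[
\left|\int_U\phi^2-\E\int_U\phi^2\right|\leq C\vol\Big((\partial U)^{C\sqrt{\ell r_*}}\Big).
\]
\end{theorem}

For a ball of radius $r$ the relative error is $O(\sqrt{r_*/r})$. So Theorem~\ref{thm:local} contains the equidistribution on shrinking balls from \cite{dCI2} in every dimension, under the weaker hypothesis $r/r_*\to\infty$. Theorem~\ref{thm:local} and the upper bound in Theorem~\ref{thm:main} will be proved for any independent coefficients of mean 0 and variance 1 that are uniformly subgaussian. The constants then depend also on the subgaussian bound.

Here is the heuristic reason for the three cases. At distances between $1/T$ and $1/\eta$, the correlations of $\phi^2$ decay like $(Td(x,y))^{1-n}$. Evening out the fluctuations at scale $s$ therefore takes a displacement of about $s(sT)^{-(n-1)/2}$. Small scales dominate if $n\geq4$, large scales dominate if $n=2$, and all scales contribute equally if $n=3$.

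Section~\ref{sec:2point} estimates the quadratic forms $\int w\phi^2$, and Section~\ref{sec:outline} reduces the upper bound to an inequality involving perimeters. A Chernoff bound at each scale, given in Section~\ref{sec:chernoff}, is enough for Theorem~\ref{thm:local} and for $n\geq4$. When $n\leq3$, adding these bounds loses too much. Section~\ref{sec:minimal} uses the flatness of minimal boundaries to pass from arbitrary sets to Lipschitz graphs, which are handled by chaining in Section~\ref{sec:graphs}. The lower bounds occupy Sections~\ref{sec:variance} and~\ref{sec:lower}, and Section~\ref{sec:collect} completes the proof.

Besides \cite{dCI2}, the closest earlier results are those of Han-Tacy \cite{HT}, who prove uniform equidistribution on balls of radius near $T^{-1/2}$, and de Courcy-Ireland \cite{dCI1}, who reaches $rT/\log T\to\infty$ for spherical harmonics on $S^2$. Muirhead-Wigman \cite{MW} study the analogous uniform question for the sign of $\phi$, and Mukherjee \cite{Mu} estimates transport between the positive and negative parts of an eigenfunction. Gass-Peccati-Stecconi \cite{GPS} identify the large-scale fluctuations of $\phi^2$ with the Gaussian field of covariance $|x-y|^{1-n}$. We need a quantitative form of this covariance when $n=3$, and prove it below.

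The model for Theorem~\ref{thm:main} is the minimax matching of $N$ independent points. There the order is $(\log N)^{3/4}N^{-1/2}$ in the plane, by Leighton-Shor \cite{LS} (see \cite{COPW} for recent work), and $(N^{-1}\log N)^{1/n}$ for $n\geq3$, by Shor-Yukich \cite{SY}. Theorem~\ref{thm:main} gives these same orders when $\eta=T$. For narrow windows the long-range correlations make dimension 3 critical, with a different logarithmic law. Our chaining over graphs and our multiscale construction of a bad graph follow the ideas of \cite{AKT,LS} and of Talagrand \cite{Ta}.

Throughout, $T$ is large, and $c$, $C$ and implied constants are independent of $T$ and $\eta$. A dyadic number is an integer power of 2.

\section{Two-point function}\label{sec:2point}

Let $P=\sqrt{-\Delta}$, let $\Pi$ be its spectral projector for $[T-\eta,T)$, and let $K(x,y)$ be the kernel of $\Pi$. H\"ormander's local Weyl law \cite{Ho} states that $\sum_{t_j<t}\phi_j(x)^2=C_nt^n+O((1+t)^{n-1})$ uniformly in $x$. For large $\eta_0$ it gives
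\begin{equation}\label{eq:weyl}
N\asymp T^{n-1}\eta,\qquad K(x,x)=N\big(1+O(\eta^{-1})\big)\in[N/2,2N].
\end{equation}
We also use Sogge's estimate \cite[\S4]{So}: if $v$ has frequencies in $[t,t+1]$, then
\begin{equation}\label{eq:sogge}
\int_{B_r(z)}v^2\lesssim r\int_Mv^2 .
\end{equation}
It is proved there for smoothed projectors and $r\geq1/t$. For smaller $r$ it follows from the bound $\|v\|_\infty^2\lesssim(1+t)^{n-1}\|v\|_2^2$ given by Weyl's law.

Put $f=\phi^2-\E[\phi^2]$. For a bounded real function $w$, let $A_w$ be the matrix with entries $N^{-1}\int w\phi_j\phi_k$, the indices running over the window. Then $\int wf=\langle A_w\mathbf c,\mathbf c\rangle-\tr A_w$, where $\mathbf c=(c_j)$. The Hanson-Wright inequality \cite{RV}, valid for subgaussian coefficients, says that for $t>0$
\begin{equation}\label{eq:HW}
\prob\left\{\Big|\int wf\Big|>C\big(\sqrt t\,\|A_w\|_{\HS}+t\|A_w\|\big)\right\}\leq2e^{-t}.
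\end{equation}

\begin{lemma}\label{lem:norms}
\textup{(a)} We have $\|A_w\|\leq N^{-1}\|w\|_\infty$ and $\|A_w\|_{\HS}^2\lesssim N^{-1}\|w\|_2^2$.

\textup{(b)} If $|w|\leq\one_{B_r(z)}$, then $\|A_w\|\lesssim r^n/D(r)$ and $\|A_w\|_{\HS}^2\lesssim r^{2n}/D(r)$.

\textup{(c)} If $n=3$, then $\|A_w\|_{\HS}^2\lesssim T^{-2}\iint|w(x)w(y)|\,d(x,y)^{-2}\,dx\,dy$.
\end{lemma}

\begin{proof}
The matrix $NA_w$ represents $\Pi w\Pi$, and $\|w\Pi\|_{\HS}^2=\int w^2K(x,x)\,dx$. This gives (a). For (b), split the window into unit intervals. By \eqref{eq:sogge} and Cauchy-Schwarz, $\|A_w\|\lesssim N^{-1}\min(1,r\eta)\asymp r^n/D(r)$. The trace norm of $A_w$ is at most $\tr A_{|w|}\lesssim r^n$, and $\|A_w\|_{\HS}^2$ is at most the product of these two norms.

For (c) we smooth the window. Fix an even Schwartz function $\chi_0\geq\one_{[-1,1]}$ with Fourier transform supported in $(-1,1)$. Fix also functions $\chi_\pm(s)=\int a_\pm(t)\cos(st)\,dt$, with $a_\pm\in C_c^\infty(\R)$ real and even, such that
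\[
\chi_-\leq\one_{(-1/2,1/2)},\qquad\chi_+\geq\one_{[-1/2,1/2]},\qquad 2a_-(0)>a_+(0)>0 .
\]
To get them, start with a smooth minorant and majorant of integral close to 1 and approximate these in the Schwartz topology by band-limited functions. An error $g$ is dominated by $\sum_k\sup_{[k,k+1]}|g|\,\chi_0(s-k)$, which we subtract or add before taking even parts.

Let $\lambda=T-\eta/2$ and $m_\pm(s)=\chi_\pm((s-\lambda)/\eta)+\chi_\pm((s+\lambda)/\eta)$. Then $m_-\leq\one_{[T-\eta,T)}\leq m_+$ on $[0,\infty)$. Write $K_\pm$ for the kernel of $m_\pm(P)$. Comparing the coefficients of $(\int w\phi_j\phi_k)^2$ gives
\begin{equation}\label{eq:sandwich}
\iint w(x)w(y)(2K_+K_--K_+^2)\leq N^2\|A_w\|_{\HS}^2\leq\iint w(x)w(y)K_+^2 .
\end{equation}
For the left inequality, expand $(m_+-\one_{[T-\eta,T)})(t_j)\,(m_+-\one_{[T-\eta,T)})(t_k)\geq0$.

When $n=3$, Hadamard's form of the wave kernel \cite[Chapter 4]{Fr} is as follows. There is $t_0>0$ such that, for $|t|<t_0$ and $d=d(x,y)$,
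\[
\frac{\sin tP}{P}(x,y)=\frac{\alpha(x,y)}{4\pi d}\big(\delta(t-d)-\delta(t+d)\big)+\operatorname{sgn}(t)\one_{|t|>d}\,V(t,x,y),
\]
where $\alpha$ and $V$ are smooth and $\alpha(x,x)=1$. We have $m_\pm(P)=-\int H_\pm'(t)P^{-1}\sin(tP)\,dt$ with $H_\pm(t)=2\eta a_\pm(\eta t)\cos\lambda t$, which is supported in $(-t_0,t_0)$ if $\eta_0$ is large. After an integration by parts, $V$ contributes $O(\eta)$. Hence $K_\pm$ vanishes for $d\geq t_0$, and otherwise
\begin{equation}\label{eq:kernel}
K_\pm(x,y)=\frac{\eta\lambda}{\pi d}\Big(\alpha(x,y)\,a_\pm(\eta d)\sin\lambda d+O(\eta/T)\Big).
\end{equation}
In particular $|K_+|\lesssim\eta T/d$, and (c) follows from \eqref{eq:sandwich}.
\end{proof}

\section{Outline of the proof: Perimeter bound}\label{sec:outline}

Fix a finite smooth partition of unity $\theta_a\geq0$ subordinate to small coordinate charts, each $\theta_a$ being supported in the unit ball of its chart. In a given chart, define $F$ on $\R^n$ by
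\[
\int_{\R^n}wF\,dx=\int_M\theta_awf\,d\vol .
\]
The estimates of Section~\ref{sec:2point} apply to $\int wF$ with Euclidean distance and measure. Fix a smooth radial probability density $\psi$ supported in the unit ball, with $\psi(0)>0$. Write $\psi_s=s^{-n}\psi(\cdot/s)$ and $F_s=\psi_s*F$. For bounded $G$ of compact support, put
\[
\|G\|_*=\sup_{u\in BV(\R^n)}\frac{|\int uG|}{\int|\nabla u|}=\sup_{0<|E|<\infty}\frac{|\int_EG|}{\Per(E)} .
\]
The two suprema agree by the coarea formula, and by approximation the first may be restricted to smooth $u$ of compact support. The link between such bounds and transport goes back to Laczkovich \cite{La} and Sodin-Tsirelson \cite{ST}. We need the following version.

\begin{lemma}\label{lem:transport}
If $r\lesssim\rho$ and $\|F_r\|_*\lesssim\rho$ in every chart, then $W_\infty(\mu,\nu)\lesssim\rho$.
\end{lemma}

\begin{proof}
For Lipschitz $u$ on $M$, let $u_a$ be its product with a fixed cutoff in the chart $a$ that equals 1 near the support of $\theta_a$. Put $Su=\sum_a\theta_a\,(\psi_r*u_a)$. Then $Su(x)$ is an average of values of $u$ within $O(r)$ of $x$, and
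\begin{equation}\label{eq:S}
\int_M(Su)f=\sum_a\int_{\R^n}u_aF_r .
\end{equation}
So $|\int(Su)f|\lesssim\rho(\|\nabla u\|_1+\|u\|_1)$, and in particular $|\int f|\lesssim\rho=o(1)$. Since $(1+\int f)(\mu-\nu)=f\,d\vol-(\int f)\nu$, the same bound holds for $\int Su\,d(\mu-\nu)$. This integral does not change when a constant is added to $u$, so Poincar\'e's inequality gives
\[
\Big|\int Su\,d(\mu-\nu)\Big|\lesssim\rho\|\nabla u\|_1 .
\]

Let $s=C_1\rho$ with $C_1$ large. Given $U$, let $Z=M\setminus U^{6s}$, which we may assume is not empty. Take $u=\min\{1,(s^{-1}d(\cdot,Z)-4)_+\}$. Then $Su=1$ on $U$ and $Su=0$ on $Z^{3s}$. With $Y=\{4s\leq d(\cdot,Z)\leq5s\}$, we obtain
\[
\mu(U)\leq1-\nu(Z^{3s})+CC_1^{-1}\vol(Y).
\]
For $x\in Y$, the ball $B_{4s}(x)$ contains a ball of radius $s$ lying in $Z^{3s}\setminus Z$, centred on a shortest path from $x$ to $Z$. Integrating over $x$ shows that $\vol(Y)\lesssim\nu(Z^{3s}\setminus Z)$. For large $C_1$ we conclude that $\mu(U)\leq1-\nu(Z)=\nu(U^{6s})$.
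\end{proof}

\section{Chernoff bound at one scale}\label{sec:chernoff}

\begin{lemma}\label{lem:scale}
Let $1\leq L\leq\log T$. With probability $1-O(e^{-L})$, for all dyadic $s\in[r_*,1]$,
\[
s\|F_s\|_\infty+\|F_s-F_{2s}\|_*\lesssim\omega(s):=s\sqrt{\frac{L+\log(1/s)}{D(s)}} .
\]
On this event, $\|F_r\|_*\lesssim\sum_{r\leq s\leq1}\omega(s)$ for dyadic $r\in[r_*,1]$, the sum being over dyadic $s$.
\end{lemma}

\begin{proof}
Fix $g\in C_c^\infty(\R^n)$, let $g_s=s^{-n}g(\cdot/s)$, and put $p=L+(n+1)\log(1/s)$. Note that $p\lesssim\log T\leq D(s)$. By \eqref{eq:HW} and Lemma~\ref{lem:norms}(b), the random variable $s^{|\beta|}\partial^\beta(g_s*F)(x)$ has $L^p$ norm $O(\sqrt{p/D(s)})$ for $|\beta|\leq n$. By Sobolev embedding, so does the supremum of $|g_s*F|$ over a cube of side $s$. Markov's inequality and a union bound over $O(s^{-n})$ cubes show that $\|g_s*F\|_\infty\lesssim\omega(s)/s$ outside an event of probability $O(se^{-L})$. These probabilities sum to $O(e^{-L})$.

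Taking $g=\psi$ bounds $F_s$. Since $\psi-\psi_2$ is radial with integral 0, it is the divergence of a smooth vector field $g$ of compact support. Then $F_s-F_{2s}=s\operatorname{div}(g_s*F)$, so $\|F_s-F_{2s}\|_*\leq s\|g_s*F\|_\infty$. The last assertion follows by telescoping, because $\|F_1\|_*\lesssim\|F_1\|_{L^n}\lesssim\omega(1)$ by Sobolev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Use Lemma~\ref{lem:scale} with $L=\log T$. Since $D(s)\geq(s/r_*)\log T$, we have $\omega(s)\lesssim\sqrt{sr_*}$. We may assume $\ell$ is dyadic. Let $r$ be the least dyadic number with $r\geq\sqrt{\ell r_*}$, and let $u=(1-d(\cdot,U)/r)_+$. Its support has diameter $O(\ell)$, so $\|u\|_1\lesssim\ell\|\nabla u\|_1$. By \eqref{eq:S},
\[
\Big|\int(Su)f\Big|\lesssim\frac{\omega(\ell)}{\ell}\|u\|_1+\sum_{r\leq s<\ell}\omega(s)\|\nabla u\|_1\lesssim r\|\nabla u\|_1\lesssim\vol\big((\partial U)^{2r}\big).
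\]
The difference $\one_U-Su$ is bounded by 1 and vanishes outside $(\partial U)^{Cr}$. Since $\|F_r\|_\infty\lesssim1$, the integral of $\phi^2$, and hence of $|f|$, over any ball of radius $r$ is $O(r^n)$. Covering $(\partial U)^{Cr}$ by such balls with bounded overlap finishes the proof.
\end{proof}

\section{Input from minimal surfaces}\label{sec:minimal}

All boxes and cubes will be parallel to the axes, and $\ell(B)$ denotes the longest side of a box $B$. A \emph{graph piece} in $B$ is a set $\Omega=\{x\in B:x_i<h(x')\}$, where $x'$ lists the coordinates other than $x_i$ and $h$ is 3-Lipschitz. Let $[G]$ be the supremum of $\ell(B)^{1-n}|\int_\Omega G|$ over all boxes and graph pieces.

\begin{lemma}\label{lem:test}
If $n\in\{2,3\}$, then $\|G\|_*\lesssim[G]$ for all bounded $G$ of compact support.
\end{lemma}

We examine an extremal set at the smallest scale where it behaves badly, much as in Young's decomposition of cycles \cite{Yo}. The main input is that a set minimizing perimeter under compact perturbations in $\R^n$, $n\leq7$, is empty, the whole space, or a half-space \cite[Chapter 17]{Gi}. The other facts about $BV$ functions that we use are in \cite{AFP}.

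\begin{proof}
We first recall the boxing inequality. If $|E|<\infty$, the maximal dyadic cubes $Q_j$ in which $E$ has density greater than $2^{-n-1}$ cover almost all of $E$. The density in each is at most $1/2$, so the relative isoperimetric inequality gives
\begin{equation}\label{eq:boxing}
\sum_j\ell(Q_j)^{n-1}\lesssim\Per(E).
\end{equation}
The same holds inside $Q_0=(0,1)^n$, with proper subcubes and the perimeter relative to $Q_0$, if $|E\cap Q_0|\leq2^{-n-1}$.

\emph{Choice of scale.} Suppose that $[G_k]\leq1$ and $\kappa_k=\|G_k\|_*\to\infty$. The supremum over sets defining $\kappa_k$ is attained. Indeed, $|\int_EG_k|\lesssim_k\min(1,\Per(E)^{n/(n-1)})$, so the perimeters along a maximizing sequence are bounded above and below, and compactness and lower semicontinuity apply. Changing the sign of $G_k$ if necessary, we get a set $E_k$ with $\int_{E_k}G_k=\kappa_k\Per(E_k)>0$. Therefore
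\begin{equation}\label{eq:almost}
\Per(E_k)\leq\int|\nabla u|+\kappa_k^{-1}\int(\one_{E_k}-u)G_k\qquad\text{for all }u\in BV(\R^n).
\end{equation}
Let $a_k(Q)=\ell(Q)^{1-n}|\int_{E_k\cap Q}G_k|$ for cubes $Q$. By \eqref{eq:boxing}, $\sup_Qa_k(Q)\gtrsim\kappa_k$, whereas $a_k(Q)\leq\ell(Q)\|G_k\|_\infty$. Among the cubes with $a_k(Q)\geq\sqrt{\kappa_k}$, choose one whose side is less than twice the infimum. The substitution $G\mapsto\ell G(x_0+\ell x)$ preserves all the quantities involved, so we may assume
\begin{equation}\label{eq:stop}
a_k(Q_0)\geq\sqrt{\kappa_k},\qquad a_k(Q)<\sqrt{\kappa_k}\quad\text{if }\ell(Q)\leq1/2 .
\end{equation}
By subdivision, $\int_{E_k\cap Q}G_k=O(\sqrt{\kappa_k})$ for cubes of bounded size.

\emph{The limit is flat.} Taking $u=\one_{E_k\setminus Q}$ in \eqref{eq:almost} bounds the perimeter of $E_k$ inside any fixed cube. Along a subsequence, $E_k\to E$ in $L^1_{\rm loc}$, and the measures $|\nabla\one_{E_k}|$ converge weakly to some $\sigma\geq|\nabla\one_E|$.

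Let $0\leq\theta\leq1$ be a Lipschitz function of $\max_i|x_i|$ with compact support. It is a superposition of indicators of cubes, so $\int\theta\one_{E_k}G_k=O(\sqrt{\kappa_k})$. For fixed smooth $v$ we also have $\int\theta vG_k=O(1)$. To see this, write $\theta v=(\theta v+Cx_n)-Cx_n$ on a cube containing the support, and note that for large $C$ the sublevel sets of $\theta v+Cx_n$ and of $Cx_n$ are graph pieces. Now put $u=(1-\theta)\one_{E_k}+\theta v$ in \eqref{eq:almost} and let $k\to\infty$:
\[
\int\theta\,d\sigma\leq\int\theta|\nabla v|+\int|\nabla\theta|\,|v-\one_E| .
\]
By mollification this extends to $v\in BV_{\rm loc}$. The choice $v=\one_E$ shows that $\sigma=|\nabla\one_E|$. Taking compact perturbations of $E$, with $\theta=1$ on a large cube, then shows that $E$ minimizes perimeter. So $E$ is empty, the whole space, or a half-space.

\emph{Approximation by a graph.} We claim there are sets $H_k$, each a graph piece in $Q_0$ or the complement of one, such that $(E_k\triangle H_k)\cap Q_0$ has volume and relative perimeter tending to 0. In the first two cases take $H_k=E\cap Q_0$. Otherwise, after permuting and reflecting the coordinates, $E=\{x_n<p(x')\}$ with $p$ affine and $|\nabla p|\leq\sqrt2$. Use the coordinates $x'$ and $y=x_n-p(x')$ on a cylinder $Z=(0,1)^{n-1}\times(-m,m)$ containing $Q_0$. Since $\sigma=|\nabla\one_E|$ gives no mass to $\partial Z$, Reshetnyak's continuity theorem yields
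\[
|\nabla_{x'}\one_{E_k}|(Z)\to0,\qquad|\partial_y\one_{E_k}|(Z)\to1 .
\]
The second quantity is the integral over $x'$ of the number of jumps on the vertical line through $x'$. As $E_k\to E$, there is a downward jump for all $x'$ outside a set of measure $o(1)$. Hence, outside a set of measure $o(1)$, there is exactly one jump, at height
\[
g_k(x')=\int_{-m}^m\one_{E_k}\,dy-m .
\]
We have $g_k\to0$ in $BV$. Lipschitz truncation gives functions $\tilde g_k$ of Lipschitz norm $o(1)$ that agree with $g_k$ outside a set of measure $o(1)$. Put $w_k=\one_{E_k}-\one_{\{y<\tilde g_k\}}$. Then $w_k\to0$ in $L^1(Z)$ and $|\nabla_{x'}w_k|(Z)\to0$. On a set of vertical lines of measure $1-o(1)$, $w_k$ vanishes and $\one_{E_k}$ has one jump. The remaining lines therefore carry $o(1)$ jumps in total, so $|\partial_yw_k|(Z)\to0$. This proves the claim with $H_k=\{y<\tilde g_k\}\cap Q_0$.

By \eqref{eq:boxing}, $E_k$ and $H_k$ agree almost everywhere in $Q_0$ outside disjoint proper dyadic subcubes $Q_j$ with $\sum\ell(Q_j)^{n-1}=o(1)$. Now \eqref{eq:stop} gives
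\begin{align*}
\sqrt{\kappa_k}&\leq\Big|\int_{H_k}G_k\Big|+\sum_j\Big(\Big|\int_{E_k\cap Q_j}G_k\Big|+\Big|\int_{H_k\cap Q_j}G_k\Big|\Big)\\
&\leq2+o(1)(\sqrt{\kappa_k}+2),
\end{align*}
a contradiction.
\end{proof}

\section{Union bound over graphs}\label{sec:graphs}

From now on, $L=\log\eta$ if $n=2$ and $L=\log T$ if $n\geq3$. We always have $\rho\gtrsim r_*$; for $n=2$, check the cases $\eta\geq\sqrt T$ and $\eta<\sqrt T$ separately. Fix a dyadic $r\asymp\rho$ with $r\geq r_*$, and let $r_1$ be the least dyadic number with $r_1\geq\max(r,1/\eta)$.

\begin{lemma}\label{lem:graphs}
If $n=2$, put $r_0=r_1$ and $\ell_0=4$. If $n=3$ and $r<1/\eta$, put $r_0=r$ and $\ell_0=2r_1$. In either case, with probability $1-O(e^{-L})$,
\[
\Big|\int_\Omega F_{r_0}\Big|\lesssim\rho\,\ell(B)^{n-1}
\]
for all graph pieces $\Omega$ in all boxes with $\ell(B)\leq\ell_0$.
\end{lemma}

The iterated logarithm in dimension 3 comes from the energy of a thin layer.

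\begin{claim}\label{claim:layer}
Let $\Gamma$ be a square of side $a$. Suppose $|w|\leq1$, $w$ vanishes outside $\Gamma\times\R$, and $\int|w(x',x_3)|\,dx_3\leq g(x')$. Then
\[
\iint\frac{|w(x)w(y)|}{|x-y|^2}\,dx\,dy\lesssim\int_\Gamma g^2\log(2+a/g).
\]
\end{claim}

\begin{proof}
By symmetry we may restrict to $g(y')\leq g(x')$. The two vertical integrations give at most $\pi\min\{g(x')^2|x'-y'|^{-2},\,g(x')|x'-y'|^{-1}\}$. Now integrate over $y'\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graphs}]
Note that $\Lambda\lesssim L$, $1/r_0\leq e^L$ and $\ell_0/r_0\lesssim e^{\Lambda}$. When $n=3$, the assumption $r<1/\eta$ implies $r_*=\sqrt L/T$. In both dimensions, Lemma~\ref{lem:scale} gives
\begin{equation}\label{eq:sup}
r_0\|F_{r_0}\|_\infty\lesssim\omega(r_0)\lesssim\rho .
\end{equation}
This handles boxes with $\ell(B)\leq r_0$. It also allows us to assume that $B\subset[-2,2]^n$ has its vertices in $r_0\Z^n$. For each such $B$, fix a cube containing it of side $\ell=2^Jr_0<2\ell(B)$, so that $J\lesssim\Lambda$. To simplify the notation, suppose this cube is $[0,\ell]^n$ and $i=n$. By truncation, assume $0\leq h\leq\ell$.

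\emph{Encoding the graph.} Put $\epsilon=\Lambda^{-1/2}$. For $0\leq k\leq J$, let $\mathcal D_k$ be the set of dyadic cells of $[0,\ell]^{n-1}$ of side $s_k=2^{-k}\ell$. For $I\in\mathcal D_k$, let $p_I$ be the best affine approximation to $h$ in $L^2(I)$, and define $\beta_I\geq0$ by $\beta_I^2|I|=s_k^{-2}\int_I|h-p_I|^2$. Then $|h-p_I|\lesssim s_k$ on $I$, and we have Dorronsoro's inequality \cite{Do}
\begin{equation}\label{eq:dorr}
\sum_I\beta_I^2|I|\lesssim\ell^{n-1}.
\end{equation}
(Extend $h$ so that $\|\nabla h\|_2^2\lesssim\ell^{n-1}$, and split it at frequency $1/s_k$. The contribution of $\mathcal D_k$ is $O(\int\min(s_k^2|\xi|^4,s_k^{-2})|\hat h|^2)$, and these sum to $O(\|\nabla h\|_2^2)$.)

Round $p_I$ to an affine function $q_I$ whose values at the vertices of $I$ lie in $\epsilon s_k\Z$, with $|q_I-p_I|\lesssim\epsilon s_k$ on $I$. Let $\hat I$ be the parent of $I$. For the top cell, put $q_{\hat I}=0$ and $\beta_{\hat I}=1$. The gradient of $q_I-q_{\hat I}$ lies in $\epsilon\Z^{n-1}$, and its value at the lowest vertex of $I$ lies in $\epsilon s_k\Z$. So this difference is described by a vector $z_I\in\Z^n$. With $y_I=1+|z_I|$,
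\[
\sup_I|q_I-q_{\hat I}|\lesssim\epsilon s_ky_I,\qquad y_I\lesssim1+\beta_{\hat I}/\epsilon\lesssim1/\epsilon .
\]
Define $Y_k=2^{-(n-1)k}\sum_{j\leq k}\sum_{I\in\mathcal D_j}y_I^2$. By \eqref{eq:dorr},
\begin{equation}\label{eq:Y}
Y_k\geq1,\qquad\sum_{k\leq J}Y_k\lesssim J+\epsilon^{-2}\lesssim\Lambda .
\end{equation}
Let $\Omega_k$ be the part of $B$ below the graph of $\sum_{I\in\mathcal D_k}q_I\one_I$, let $\Omega_{-1}=\emptyset$, and put $w_k=\one_{\Omega_k}-\one_{\Omega_{k-1}}$. Since $|\Omega\triangle\Omega_J|\lesssim r_0\ell^{n-1}$, it is enough by \eqref{eq:sup} to bound $\sum_k|\int w_kF_{r_0}|$.

\emph{The union bound.} We apply \eqref{eq:HW} on small patches rather than to the whole of $w_k$, which keeps the operator norms small. Let $m\geq1$ be least with $2^{(n-1)m}\geq L$. The patches at level $k$ are the cells $\Gamma\in\mathcal D_{\max(k-m,0)}$. The restriction $w_{k,\Gamma}$ of $w_k$ to $\Gamma\times\R$ is determined by two lists. The first is $(B,i,k,\Gamma,q_\Gamma)$, which has at most $e^{CL}$ possible values. The second consists of the $z_I$ for cells $I\subsetneq\Gamma$ of level at most $k$. Let $t_{k,\Gamma}=L+\sum y_I$, summed over those cells.

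Choose $C_1$ so large that $\sum_{z\in\Z^n}e^{-C_1(1+|z|)}\leq1$ and $C_1\geq C+1$. Then the sum of $e^{-C_1t_{k,\Gamma}}$ over all possible lists is at most $e^{-L}$. By \eqref{eq:HW}, with probability $1-O(e^{-L})$ we have, for all graph pieces at once,
\begin{equation}\label{eq:patch}
\Big|\int w_{k,\Gamma}F_{r_0}\Big|\lesssim\sqrt{t_{k,\Gamma}}\,\|A_{k,\Gamma}\|_{\HS}+t_{k,\Gamma}\|A_{k,\Gamma}\| .
\end{equation}
Here $A_{k,\Gamma}$ is the matrix of $\theta_a(\psi_{r_0}*w_{k,\Gamma})$. A convolution is an average of translates, so $A_{k,\Gamma}$ obeys the bounds that Lemma~\ref{lem:norms} gives for $w_{k,\Gamma}$ itself. Put $\Theta_k=\sum_\Gamma t_{k,\Gamma}$ and $V_k=\sum_\Gamma\|A_{k,\Gamma}\|_{\HS}^2$. By the choice of $m$ and Cauchy-Schwarz,
\[
\Theta_k\lesssim L+2^{(n-1)k}Y_k^{1/2},\qquad
\Big|\int w_kF_{r_0}\Big|\lesssim\sqrt{\Theta_kV_k}+\Theta_k\max_\Gamma\|A_{k,\Gamma}\| .
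\]

\emph{Dimension 2.} Lemma~\ref{lem:norms}(a) gives $V_k\lesssim N^{-1}\ell^22^{-k}\epsilon Y_k^{1/2}$. By \eqref{eq:Y},
\[
\sum_k\sqrt{\Theta_kV_k}\lesssim\frac{\ell}{\sqrt N}\sum_k\big(2^{-k/2}\sqrt L+\sqrt{\epsilon Y_k}\big)\lesssim\frac{\ell\Lambda^{3/4}}{\sqrt N}\lesssim\rho\ell .
\]
The operator norms are at most $1/N$, and they contribute $O(2^JL/N)=O(\ell L/(Nr_0))$. This is $O(\rho\ell)$ because $r_0\gtrsim\rho\gtrsim\sqrt{L/N}$.

\emph{Dimension 3.} Apply Lemma~\ref{lem:norms}(c) and Claim~\ref{claim:layer}, once with $g=Cs_k$ and once with $g=C\epsilon s_ky_I$ on each $I\in\mathcal D_k$. A patch has side at most $\min(\ell,2\sqrt L\,s_k)$, so
\[
V_k\lesssim T^{-2}\ell^44^{-k}\min\{k+1,\ \epsilon^2Y_k\log L\}.
\]
Use the first bound against the first term of $\Theta_k$, and the second against the second:
\begin{align*}
\sum_k\sqrt{\Theta_kV_k}&\lesssim\frac{\ell^2}{T}\sum_k\Big(2^{-k}\sqrt{(k+1)L}+\epsilon Y_k^{3/4}\sqrt{\log L}\Big)\\
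&\lesssim\frac{\ell^2}{T}\big(\sqrt L+\sqrt{\Lambda\log L}\big).
\end{align*}
Considering $\Lambda\geq\sqrt L$ and $\Lambda<\sqrt L$ separately, we see that $\Lambda\log L\lesssim L+\Lambda\log\Lambda$. So the sum is $O(\rho\ell^2)$.

Finally, $w_{k,\Gamma}$ is supported within $O(s_k)$ of the graph of $h$ over $\Gamma$. Lemma~\ref{lem:norms}(b) gives $\|A_{k,\Gamma}\|\lesssim T^{-2}\min(\ell,\sqrt L\,s_k)$. The operator norms therefore contribute at most a constant times
\[
\frac{\ell}{T^2}\sum_{k\leq J}\big(L+2^k\sqrt{L\Lambda}\big)\lesssim\frac{\ell^2L}{T^2r_0}\leq r_*\ell^2\leq\rho\ell^2.\qedhere
\]
\end{proof}

\section{Lower bound on the variance}\label{sec:variance}

In this section $n\in\{2,3\}$, and we set
\[
\begin{array}{llll}
R=\eta,&\tau=N^{-1/2},&\ell=\text{a small constant}&\text{if }n=2,\\[2pt]
R=T/\eta,&\tau=1/T,&\ell=(T\eta)^{-1/2}&\text{if }n=3.
\end{array}
\]
Identify $(0,1)^n$ with a subset of $M$ through $x\mapsto\exp_{z}(\ell x)$, for some fixed $z\in M$. For functions $v$ on the unit cube, define a Hilbert norm by
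\[
\en v^2=\int v^2\quad(n=2),\qquad\en v^2=\iint\frac{v(x)v(y)}{|x-y|^2}\,dx\,dy\quad(n=3).
\]

\begin{lemma}\label{lem:variance}
Suppose $|v|\leq1$ and $v$, extended by zero, has total variation $O(1)$. Let $w$ be the corresponding function on $M$. For large $R$,
\[
c\en v-CR^{-1/8}\leq\frac{\|A_w\|_{\HS}}{\tau\ell^{n-1}}\leq C\en v+CR^{-1/8},\qquad\frac{\|A_w\|}{\tau\ell^{n-1}}\lesssim R^{-1/2}.
\]
\end{lemma}

\begin{proof}
The bound on $\|A_w\|$, and the upper bound on $\|A_w\|_{\HS}$ for $n=2$, follow from Lemma~\ref{lem:norms}. Let $v_\kappa=\psi_\kappa*v$ correspond to $w_\kappa$ on $M$, and note that $\|v-v_\kappa\|_1\lesssim\kappa$.

Let $n=2$, and let $\Pi'$ be the projector for $[T-\eta/2,T-\eta/4)$. By Weyl's law, $\|u\Pi'\|_{\HS}\asymp\sqrt N\|u\|_2$ for any function $u$. If $t_j$ is in this smaller window and $t_k\notin[T-\eta,T)$, then $|t_j^2-t_k^2|\geq\eta T/8$. With $\kappa=\eta^{-2/3}$, it follows that
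\[
\|(1-\Pi)(w_\kappa\phi_j)\|_2\lesssim(\eta T)^{-1}\|(\Delta+t_j^2)(w_\kappa\phi_j)\|_2\lesssim(\eta\kappa)^{-1}.
\]
Hence
\[
N\|A_w\|_{\HS}\geq\|w\Pi'\|_{\HS}-\|(1-\Pi)w\Pi'\|_{\HS}\geq\sqrt N\big(c\|w\|_2-C\kappa^{1/2}-C(\eta\kappa)^{-1}\big),
\]
and both errors are $O(R^{-1/3})$.

Let $n=3$, so that $\ell\eta=R^{-1/2}$ and $\ell T=R^{1/2}$. By \eqref{eq:kernel}, for $d\lesssim\ell$,
\[
K_\pm=\frac{\eta\lambda}{\pi d}\big(a_\pm(0)\sin\lambda d+O(R^{-1/2})\big).
\]
Since $2a_-(0)>a_+(0)>0$ and $\eta\lambda/N\asymp\tau$, it suffices by \eqref{eq:sandwich} to prove
\[
\iint w(x)w(y)\frac{1-\cos2\lambda d}{d^2}\,dx\,dy=\ell^4\big(\en v^2+O(R^{-1/4})\big).
\]
The term without the cosine gives the main term, because normal coordinates distort distance and volume by factors $1+O(\ell^2)$ and $\ell^2\leq1/R$. In the other term, replace $w(y)$ by $w_\kappa(y)$ with $\kappa=R^{-1/4}$, at a cost of $O(\ell^4\kappa)$. In geodesic polar coordinates about $x$, the volume element cancels $d^{-2}$. One integration by parts in the radius then bounds the integral over $y$ by $O(1/(\lambda\kappa))$. Integrating over $x$ gives $O(\ell^3/(\lambda\kappa))=O(\ell^4R^{-1/4})$.
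\end{proof}

\section{Sets with too much mass}\label{sec:lower}

Here the coefficients are Gaussian. We use the following form of Sudakov's inequality \cite[\S2.4]{Ta}. Let $Z$ be a centred Gaussian process with its canonical metric. If $h_1,\dots,h_m$ are at mutual distance at least $a$, and each finite nonempty set $H_i$ lies within distance $a'$ of $h_i$, then
\begin{equation}\label{eq:sudakov}
\E\max_{H_1\cup\dots\cup H_m}Z\geq(ca-Ca')\sqrt{\log m}+\min_i\E\max_{H_i}Z .
\end{equation}
We also use that the variance of a maximum of jointly Gaussian variables is at most the largest of their variances. Note that $\|\phi\|_2^2$ has mean 1 and variance $2/N$.

\begin{lemma}\label{lem:ball}
In every dimension, $W_\infty(\mu,\nu)\gtrsim r_*$ with probability tending to $1$.
\end{lemma}

The proof combines the large values of $\phi$, as in Burq-Lebeau \cite{BL}, with a localized reproducing kernel, as in \cite{So}.

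\begin{proof}
Let $s=c_1r_*$ with $c_1$ small, and let $s'=\min(s,1/\eta)\geq1/T$. Put $m(t)=\chi_0(s'(t-T))+\chi_0(s'(t+T))$, so that $1\leq m\lesssim1$ on the window. By finite propagation speed, $g_z=m(P)(z,\cdot)$ is supported in $B_s(z)$. Weyl's law gives $\|g_z\|_2^2=\sum m(t_j)^2\phi_j(z)^2\lesssim T^{n-1}/s'$.

The Gaussian process $\Phi(z)=\int\phi g_z$ has bounded variance, and
\[
\E|\Phi(z)-\Phi(z')|^2\geq N^{-1}\big(K(z,z)+K(z',z')-2K(z,z')\big).
\]
Since $\int K(z,z')^2dz'=K(z,z)\leq2N$, the set of $z'$ with $|K(z,z')|>N/4$ has volume at most $32/N$. So we can greedily choose at least $N/32$ points whose mutual increments have variance at least $1/2$. By \eqref{eq:sudakov}, with probability tending to 1 some $z$ has $\Phi(z)^2\gtrsim\log T$. For this $z$,
\[
\int_{B_s(z)}\phi^2\geq\frac{\Phi(z)^2}{\|g_z\|_2^2}\gtrsim\frac{s^n\log T}{D(s)}\geq c_1^{1-n}s^n .
\]
If $c_1$ is small and $\|\phi\|_2^2\leq2$, this gives $\mu(B_s(z))>\nu(B_{2s}(z))$.
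\end{proof}

\begin{lemma}\label{lem:tree}
Let $n\in\{2,3\}$ and suppose $R\to\infty$. With probability tending to $1$, $W_\infty(\mu,\nu)\gtrsim\tau\Lambda^{3/4}$ if $n=2$, and $W_\infty(\mu,\nu)\gtrsim\tau\sqrt{\Lambda\log\Lambda}$ if $n=3$.
\end{lemma}

\begin{proof}
\emph{A tree of graphs.} Let $b$ be a large integer, to be fixed below, and let $J$ be greatest with $b^J\leq R^{1/100}$. Let $\epsilon=c_2J^{-1/2}$ with $c_2$ a small constant. Put $\delta=\sqrt\epsilon$ if $n=2$ and $\delta=\epsilon\sqrt{\log(1/\epsilon)}$ if $n=3$. Once $b$ is fixed we have $J\asymp\Lambda$, so the goal is $W_\infty\gtrsim\tau J\delta$.

Fix a nonzero $\gamma\in C_c^\infty((0,1)^{n-1})$ of integral 0, with $|\gamma|,|\nabla\gamma|\leq1$, whose positive and negative parts have disjoint supports. For a grid cell $I$ of side $s=b^{-k}$ and lowest vertex $x_I$, put $\gamma_I(x')=\epsilon s\gamma((x'-x_I)/s)$. The root of the tree is the constant function $1/2$. Given a node $h$ of generation $k-1<J$, call a cell of side $b^{-k}$ \emph{free} if $|\nabla h|\leq1$ on it. The children of $h$ are the functions $h+\sum_{I\in\mathcal I}\gamma_I$, where $\mathcal I$ is any set of free cells. Every node is 2-Lipschitz with values in $(0,1)$. Write $\Omega_h=\{x\in(0,1)^n:x_n<h(x')\}$.

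At least half of the cells are free. Indeed, if $g_j$ is the term added at generation $j$, then for $i\leq j$ we have $|\int\nabla g_i\cdot\nabla g_j|=|\int g_j\Delta g_i|\lesssim\epsilon^2b^{i-j}$. So $\|\nabla h\|_2^2\lesssim c_2^2$. Moreover $\nabla h$ varies by $O(\epsilon)$ on a cell of the next generation, so $|\nabla h|\geq1/2$ throughout any cell that is not free. It remains to take $c_2$ small.

For a free cell $I$ of side $s$, let $v_I=\one_{\Omega_{h+\gamma_I}}-\one_{\Omega_h}$. We claim that for any set $\mathcal I$ of free cells and any signs,
\begin{equation}\label{eq:riesz}
\en{\textstyle\sum_{I\in\mathcal I}\pm v_I}^2\asymp\delta^2s^{2(n-1)}\,\#\mathcal I ,
\end{equation}
with constants independent of $b$. For $n=2$ the supports are disjoint and each has area of order $\epsilon s^2$. For $n=3$, Claim~\ref{claim:layer} gives $\en{v_I}^2\lesssim\delta^2s^4$. Conversely, $\gamma_I\gtrsim\epsilon s$ on a square $I'$ of side comparable to $s$. As $h$ is Lipschitz, the positive part of $v_I$ has squared norm at least a constant times
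\[
(\epsilon s)^2\iint_{I'\times I'}\frac{dx'\,dy'}{(|x'-y'|+\epsilon s)^2}\gtrsim\delta^2s^4 .
\]
Its inner product with the negative part is only $O(\epsilon^2s^4)$. Each $v_I$ has integral 0, $L^1$ norm $O(\epsilon s^3)$ and support of diameter $O(s)$. For distinct cells the supports are at distance $\gtrsim|x_{I_1}-x_{I_2}|$, so the inner product of $v_{I_1}$ and $v_{I_2}$ is $O(\epsilon^2s^7|x_{I_1}-x_{I_2}|^{-3})$. The sum over $I_2$ is $O(\epsilon^2s^4)=o(\delta^2s^4)$, which proves \eqref{eq:riesz}.

Give the tree the distance $\en{\one_{\Omega_h}-\one_{\Omega_{h'}}}$, and put $\delta_k=\delta b^{-(n-1)k/2}$. A Hamming cube of large dimension $p$ contains $e^{cp}$ points at mutual distance at least $p/4$. So by \eqref{eq:riesz}, each node of generation $k-1$ has at least $\exp(cb^{(n-1)k})$ children at mutual distance $\gtrsim\delta_k$. By \eqref{eq:riesz} and the triangle inequality, all descendants of such a child lie within $O(b^{-1/2}\delta_k)$ of it. Note also that $\delta_k\geq R^{-1/50}$ for large $R$.

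\emph{Decoupling.} Let $\phi'$ and $\phi''$ be independent copies of $\phi$, with coefficient vectors $\mathbf c'$ and $\mathbf c''$. Viewing $\Omega_h$ as a subset of $M$, define
\[
Z(h)=\frac{1}{\tau\ell^{n-1}}\int_{\Omega_h}\phi'\phi''\,d\vol .
\]
Given $\mathbf c'$, this is a Gaussian process, and $\int w\phi'\phi''$ has standard deviation $|A_w\mathbf c'|$. As a function of $\mathbf c'$, the latter is $\|A_w\|$-Lipschitz with mean square $\|A_w\|_{\HS}^2$. By Gaussian concentration it is within $R^{1/4}\|A_w\|$ of $\|A_w\|_{\HS}$, except with probability $O(\exp(-cR^{1/2}))$. The tree has at most $\exp(CR^{1/50})$ nodes. So with probability tending to 1, this holds for all $w=\one_{\Omega_h}$ and all their differences.

Fix such a $\mathbf c'$. By Lemma~\ref{lem:variance}, $Z$ has bounded variance, and its canonical metric is comparable to the distance on the tree up to an error $O(R^{-1/8})=o(\delta_J)$. Now fix $b$ large. At generation $k$, inequality \eqref{eq:sudakov} gains at least $c\delta_kb^{(n-1)k/2}=c\delta$. Induction from the leaves gives $\E[\max Z\mid\mathbf c']\geq cJ\delta$. Since $J\delta\to\infty$, there is $c_3>0$ with
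\begin{equation}\label{eq:max}
\prob\{\max_hZ(h)\geq c_3J\delta\}\to1 .
\end{equation}

The waves $\phi^\pm=(\phi'\pm\phi'')/\sqrt2$ are again independent copies of $\phi$, and $2\phi'\phi''=(\phi^+)^2-(\phi^-)^2$. Let $\rho'=c_4\tau J\delta$, so that $\rho'\leq\ell$ and $\rho'\sqrt N\to\infty$. Let $p$ be the probability that $W_\infty(\mu,\nu)<\rho'$ and $|\|\phi\|_2^2-1|\leq\rho'$. With probability $p^2$, both $\phi^+$ and $\phi^-$ have these two properties. In that case \eqref{eq:boundary} gives
\[
\int_{\Omega_h}(\phi^\pm)^2=\nu(\Omega_h)+O(\rho'\ell^{n-1})
\]
for every node, and so $\max Z\leq Cc_4J\delta$. For small $c_4$, \eqref{eq:max} forces $p\to0$. The condition on $\|\phi\|_2$ holds with probability tending to 1, so $\prob\{W_\infty<\rho'\}\to0$.
\end{proof}

\section{Collecting the bounds and proving Theorem~\ref{thm:main}}\label{sec:collect}

Let $L$, $r$ and $r_1$ be as in Section~\ref{sec:graphs}. The conclusions of Lemmas~\ref{lem:scale} and~\ref{lem:graphs} hold in all charts with probability $1-O(e^{-L})\to1$. By Lemma~\ref{lem:transport}, the upper bound follows once we show that $\|F_r\|_*\lesssim\rho$ on this event.

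For $n\geq3$ and $s\geq r_*$, the inequality $D(s)\geq(s/r_*)^{n-1}\log T$ gives
\[
\omega(s)\lesssim r_*(r_*/s)^{(n-3)/2}.
\]
If $n\geq4$, this sums to $O(r_*)$, as required.

If $n=3$, then $\omega(s)\lesssim\omega(r_1)(r_1/s)^{1/2}$ for $s\geq r_1$, so $\|F_{r_1}\|_*\lesssim r_*$. This is enough unless $r<1/\eta$. In that case, write a test function as $u=\psi_{r_1}*u+u'$. The first part contributes $|\int(\psi_r*u)F_{r_1}|\lesssim r_*\|\nabla u\|_1$. Since $\|u'\|_1\lesssim r_1\|\nabla u\|_1$, a partition of unity splits $u'$ into functions $u_Q$ supported in cubes $Q$ of side $2r_1$, with $\sum\|\nabla u_Q\|_1\lesssim\|\nabla u\|_1$. Lemmas~\ref{lem:test} and~\ref{lem:graphs} give $\|\one_QF_r\|_*\lesssim[\one_QF_r]\lesssim\rho$ for each of these cubes. Hence $\|F_r\|_*\lesssim\rho$.

If $n=2$, the same two lemmas give $\|F_{r_1}\|_*\lesssim\rho$. The remaining scales contribute
\[
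\|F_r-F_{r_1}\|_*\lesssim\sum_{s<1/\eta}\sqrt{\frac{s(L+\log(1/s))}{T}}\lesssim\sqrt{\frac{\log\eta}{T\eta}}\leq\rho .
\]

The lower bound is Lemma~\ref{lem:ball} for $n\geq4$ and Lemma~\ref{lem:tree} for $n=2$. For $n=3$, we combine the two lemmas when $\Lambda\geq\sqrt{\log T}$. Otherwise $\sqrt{\Lambda\log\Lambda}\lesssim(\log T)^{1/3}\leq Tr_*$, and Lemma~\ref{lem:ball} suffices. \qed

\section{Conclusion}\label{sec:conc}

One case was left aside in Theorem~\ref{thm:main}, namely a surface with $\eta\geq\eta_0$ bounded. The order is then still $T^{-1/2}$, in the sense that $\sqrt T\,W_\infty$ and its reciprocal are tight. For the upper bound, run the same proof with $L=\Lambda\geq\log\eta$ a large constant. It gives $W_\infty\lesssim L^{3/4}(T\eta)^{-1/2}$ with probability $1-O(e^{-L})$. For the lower bound, let $w$ be a combination of the indicators of two fixed disjoint squares, with $\|w\|_\infty=1$ and $\int w\,d\nu=0$. For large $\eta_0$, Lemma~\ref{lem:variance} gives $\|A_w\|_{\HS}\asymp N^{-1/2}$, while $\|A_w\|\leq1/N$. So $\int w\phi^2$ is asymptotically normal with standard deviation of order $T^{-1/2}$, and \eqref{eq:boundary} gives $|\int w\phi^2|\lesssim\|\phi\|_2^2\,W_\infty$.

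We have found the order of $W_\infty$ but not a leading constant, and we do not know whether $W_\infty/\rho$ converges in probability for a window such as $\eta=T^{1/2}$. The lower bounds use Gaussian coefficients through Sudakov's inequality and decoupling. It would be interesting to know for which eigenbases they remain true with other coefficients, such as random signs.

\end{document}
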